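\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\Ord}{\mathop{\rm \bf ord}\nolimits}
\newcommand{\dz}{\mathbb{Z}}
\newcommand{\dc}{\mathbb{C}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\idm}{\mathfrak{m}}
\newcommand{\hD}{\hat{D}_1^{sym}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Normal forms and spectral sheaves of rank one:\\ a direct proof of the parametrisation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Guo and Zheglov that normalised normal forms parametrise the torsion free rank one sheaves without cohomology on an integral projective curve.

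The sections of such a sheaf over the affine part of the curve have a canonical basis. It is obtained from the function $1$ by repeatedly multiplying by one generator of the coordinate ring and taking the leading coefficient with respect to another. The normal form consists of the matrices of multiplication in this basis. We also make precise the field over which normal forms exist.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{S:introduction}

In this paper we reprove the main result of \cite{GZ1} by linear algebra in the function field of a curve. The result concerns {\it spectral sheaves} of rank one, that is, coherent torsion free rank one sheaves $\cf$ on an integral projective curve $C$ with $H^0(C,\cf)=H^1(C,\cf)=0$. We recall it in an abridged form; the full statement is theorem \ref{T:main}.

\begin{theorem}[Guo, Zheglov {\cite[Th. 3.3]{GZ1}}]
\label{T:GZ}
Let $\infty$ be a regular $K$-point of $C$, and let $w_1,\ldots,w_m$ be monic generators of $A=\co_C(C\setminus\infty)$, the first two having coprime pole orders. Then $A$ has normalised normal forms with respect to these generators, and the $K$-points of the affine algebraic set formed by their coefficients correspond bijectively to the isomorphism classes of spectral sheaves of rank one.
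\end{theorem}

The proof in \cite{GZ1} goes through differential operators. The classification of commutative rings of such operators (\cite{Kr}, \cite{Mum1}, \cite{Mu}) turns a sheaf into a ring. The generalised Schur theorem of \cite{Zh} conjugates this ring into the centraliser of a power of $\partial$, and a sequence of further conjugations normalises it. For the way back, the centraliser is embedded into a ring of skew pseudo-differential operators, and an infinite sequence of conjugations produces a Schur pair. The only other proof known to us is the extension to higher rank in \cite{GZ3}, which rests on the same theory.

None of these steps is needed. Put $t=w_1$, $y=w_2$, and let $q$, $p$ be their pole orders. A spectral sheaf is the same thing as a module $W$ of rational functions which contains $1$ and whose pole orders are $0,1,2,\ldots$. Every element of $W$ is a polynomial in $t$ with coefficients in the $q$-dimensional space of elements of order less than $q$. For an element $e$ of this space let $\tau(e)$ be the leading coefficient of $ye$. Our main observation is that the normalisation conditions of \cite{GZ1} hold in exactly one basis of $W$ over $K[t]$, namely
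$$
1,\ \tau(1),\ \ldots,\ \tau^{q-1}(1).
$$
This gives the map from sheaves to normal forms. The inverse map is obtained by clearing one denominator. From algebraic geometry we use only the standard vanishing theorems for affine and projective schemes.

The ingredients have a history. The description of sheaves by modules of functions (lemma \ref{L:sheaves}) is the classical Krichever map, see \cite{Mum1}, \cite{Mu}. The action of operators on $K[\partial]$ comes from \cite{BZ}, \cite{Zh}, and the matrix form of the centraliser appears in \cite[Rem. 3.3]{GZ1}. Polynomial matrices were used to describe the complement of the theta divisor by Mumford \cite{Mum2} and Beauville \cite{Be}. Closest to our argument are two works which choose one matrix in each conjugacy class. Donagi and Markman \cite[\S 4.3.1]{DM} do so for spectral curves that are smooth and totally ramified over infinity. Smirnov and Zeitlin \cite[\S 3.2]{SZ} write down, for plane curves with $p\equiv-1 \pmod q$, a basis consisting of the iterates of one vector under the leading matrix coefficient; see also \cite{In}. Lemma \ref{L:basis} extends their idea to all coprime $p,q$ and identifies the outcome with the normalisation of \cite{GZ1}.

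The existence clause of theorem \ref{T:GZ} needs a comment. We prove it with coefficients in the algebraic closure of $K$, which is the coefficient field in \cite[Lem. 3.4]{GZ1}, and with coefficients in $K$ whenever $C(K)$ is infinite. If coefficients in $K$ are demanded for every field and curve, the clause is false (example \ref{Ex:empty}). The bijection is proved over every field of characteristic zero, for arbitrary singularities and any number of generators.

Section \ref{S:operators} restates the definitions of \cite{GZ1} in terms of linear maps. Section \ref{S:parametrisation} contains three lemmas, the theorem, and two examples.

\subsection{List of notations}

1. $K$ is a field of characteristic zero, $\bar K$ is its algebraic closure, and $\dz_+=\{0,1,2,\ldots\}$. The degree and the order of $0$ are $-\infty$.

2. $\hD$ is the ring of formal sums $P=\sum_{i,k\ge0}\alpha_{k,i}x^i\partial^k$, $\alpha_{k,i}\in K$, for which
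$$
\Ord(P)=\sup\{k-i\mid \alpha_{k,i}\ne0\}<\infty,
$$
multiplied by the Leibniz rule (\cite[Th. 2.1]{Zh}). An operator of order $d\ge 0$ is {\it monic} if its terms with $k-i=d$ add up to $\partial^d$. The centraliser of $\partial^q$ is $C(\partial^q)$. The space $F=\hD/x\hD=K[\partial]$ is a right $\hD$-module, with action written $v\circ P$.

3. $C$ is an integral projective curve over $K$ with a regular $K$-point $\infty$. We put $C_0=C\setminus\infty$, $A=\co_C(C_0)$ and $L=K(C)$. For $f\in L$, $\ord f$ is the order of the pole at $\infty$, and $\idm=\{f\in L\mid\ord f<0\}$. A formal parameter $z$ at $\infty$ is fixed, so that $L\subset K((z))$. A function of order $n$ is {\it monic} if its expansion begins with $z^{-n}$.

4. $A=K[w_1,\ldots,w_m]\simeq K[T_1,\ldots,T_m]/I$, where all $w_i$ are monic. We write $t=w_1$, $y=w_2$, $q=\ord t>0$, $p=\ord y$, and assume $\gcd(p,q)=1$.

\section{Normal forms as linear maps}
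\label{S:operators}

\subsection{The action of $\hD$ on polynomials}

\begin{lemma}
\label{L:action}
The action on $F$ identifies the operators with $\Ord(P)\le d$ with the linear maps $F\to F$ that raise degrees by at most $d$. An operator is monic of order $d$ iff it sends each $\partial^n$ to a monic polynomial of degree $n+d$.
\end{lemma}

\begin{proof}
By the Leibniz rule, $\partial^n\circ x^i\partial^k$ equals $\frac{n!}{(n-i)!}\partial^{n-i+k}$ for $i\le n$ and $0$ for $i>n$. So for $n\ge\max(0,-l)$ the coefficient of $\partial^{n+l}$ in $\partial^n\circ P$ is
$$
c_l(n)=\sum_{i=\max(0,-l)}^{n}\frac{n!}{(n-i)!}\,\alpha_{i+l,i}.
$$
For fixed $l$ this is a triangular system with diagonal entries $n!\ne0$. Hence the sequence $c_l$ can be prescribed arbitrarily, and it determines the terms of $P$ with $k-i=l$. These terms vanish iff $c_l\equiv0$, and for $l\ge 0$ they add up to $\partial^l$ iff $c_l\equiv1$.
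\end{proof}

Thus $C(\partial^q)$ is the ring of $K[\partial^q]$-linear endomorphisms of $F$. An element $P$ of it is given by $q$ arbitrary polynomials
\begin{equation}
\label{E:coordinates}
\partial^r\circ P=\sum_{l\ge -r}p_{l,r}\,\partial^{r+l},\qquad 0\le r<q.
\end{equation}
We call the numbers $p_{l,r}$ the {\it coordinates} of $P$.

\subsection{Normalised normal forms}

\begin{Def}
\label{D:normalised}
A monic operator $P\in C(\partial^q)$ of order $p$ is {\it normalised} if for each $r=0,\ldots,q-1$
\begin{equation}
\label{E:normalised}
\deg(\partial^r\circ P-\partial^{r+p})<aq,\qquad\text{where } r+p=aq+s,\quad 0\le s<q.
\end{equation}
\end{Def}

\begin{Def}
\label{D:X}
Let $X(K)$ be the set of tuples $(P_1,\ldots,P_m)$ of commuting monic operators such that $\Ord(P_i)=\ord w_i$, $P_1=\partial^q$, $P_2$ is normalised, and all relations from $I$ hold. These conditions are polynomial equations in the finitely many coordinates of the $P_i$, so they define an affine algebraic set $X$. The ring $B'=K[P_1,\ldots,P_m]$, with its ordered generators, is called a {\it normalised normal form}.
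\end{Def}

\begin{rem}
\label{R:dictionary}
The set $X$ is the set $X_{[\co_C(C_0)]}$ of \cite[Def. 3.6]{GZ1}, in the same coordinates. There an element of $C(\partial^q)$ is written as $\sum_l H_lD^l$. The operator $H_l$ multiplies $\partial^n$ by a scalar depending only on $n \bmod q$, and $D^l$ sends $\partial^n$ to $\partial^{n+l}$ when $n+l\ge0$. The $q$ scalars of $H_l$ serve as coordinates, and they are the $p_{l,r}$ of \eqref{E:coordinates}.

The normalisation of \cite[Lem. 3.4]{GZ1} has two groups of conditions. The first is $p_{l,r}=0$ for $l<-r$, which is built into \eqref{E:coordinates}. The second is $p_{p-i,\,(j-1)p}=0$ for $1\le i\le (jp\bmod q)$, with the second index read modulo $q$. For $r=(j-1)p\bmod q$ it says that $p_{p-1,r}=\ldots=p_{p-s,r}=0$, which is \eqref{E:normalised}.
\end{rem}

\section{Parametrisation of spectral sheaves}
\label{S:parametrisation}

\begin{Def}
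A {\it pointed module} is an $A$-submodule $W\subset L$ such that $1\in W$ and $\ord(W\setminus 0)=\dz_+$. A sequence $e_0,e_1,\ldots$ in $W$ is an {\it adapted basis} if $e_n$ is monic of order $n$ and $e_{n+q}=te_n$ for all $n$.
\end{Def}

Any monic elements $e_0,\ldots,e_{q-1}\in W$ of orders $0,\ldots,q-1$ extend uniquely to an adapted basis. It is indeed a $K$-basis: successive subtraction of leading terms terminates, because $W$ has no non-zero element of negative order. Therefore $W$ is a finitely generated $A$-module, and
\begin{equation}
\label{E:decomposition}
W=V\oplus tV\oplus t^2V\oplus\ldots,\qquad V=\{f\in W\mid \ord f<q\}.
\end{equation}
Moreover, $1$ is the only monic element of order zero in $W$, so $e_0=1$.

\begin{lemma}
\label{L:sheaves}
Isomorphism classes of spectral sheaves of rank one correspond bijectively to pointed modules. The module $W$ corresponds to the subsheaf $\cf$ of the constant sheaf $L$ with $\cf(C_0)=W$ and $\cf_\infty=\idm$.
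\end{lemma}

\begin{proof}
A torsion free rank one sheaf embeds into $L$. Since $\co_{C,\infty}$ is a discrete valuation ring, we can multiply the embedding by a function so that the stalk at $\infty$ becomes $\idm$. The coherent subsheaves of $L$ with this stalk correspond, by $W=\cf(C_0)$, to the non-zero finitely generated $A$-submodules of $L$. Two of them are isomorphic iff $W'=uW$ for some $u\in L$ of order zero.

Let $j:C_0\to C$ be the inclusion. The quotient $j_*j^*\cf/\cf$ is the skyscraper sheaf $L/\idm$ at $\infty$. As $j$ and $C_0$ are affine, $H^1(C,j_*j^*\cf)=0$, and we get an exact sequence
$$
0\to H^0(C,\cf)\to W\to L/\idm\to H^1(C,\cf)\to0 .
$$
So $\cf$ is spectral iff $W\to L/\idm$ is bijective, that is, iff $\ord(W\setminus0)=\dz_+$. In that case the elements of $W$ of order at most zero form a line $Ke$. Exactly one of the modules $uW$ with $\ord u=0$ then contains $1$, namely $e^{-1}W$.
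\end{proof}

An adapted basis of a pointed module $W$ gives a linear isomorphism $\theta:F\to W$, $\partial^n\mapsto e_n$, which turns degrees into orders and preserves leading coefficients. By lemma \ref{L:action} there are unique operators $P_i$ with
\begin{equation}
\label{E:operators}
\theta(v\circ P_i)=w_i\,\theta(v),\qquad v\in F,
\end{equation}
and $P_i$ is monic of order $\ord w_i$. These operators commute and satisfy the relations from $I$, and $P_1=\partial^q$. So they form a point of $X(K)$ as soon as $P_2$ is normalised.

\begin{lemma}
\label{L:basis}
Every pointed module has exactly one adapted basis for which $P_2$ is normalised.
\end{lemma}

\begin{proof}
Let $e\in V$ be monic of order $r$, and write $r+p=aq+s$ with $0\le s<q$. Then $ye$ is monic of order $aq+s$. By \eqref{E:decomposition} there is a unique $\tau(e)\in V$ with
$$
\ord\bigl(ye-t^a\tau(e)\bigr)<aq,
$$
and it is monic of order $s$. The map $\tau$ does not depend on any choice of basis.

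In an adapted basis, condition \eqref{E:normalised} reads $\ord(ye_r-t^ae_s)<aq$. Hence $P_2$ is normalised iff
\begin{equation}
\label{E:cycle}
\tau(e_r)=e_{(r+p)\bmod q},\qquad 0\le r<q.
\end{equation}
Since $\gcd(p,q)=1$, the map $r\mapsto r+p$ permutes the residues modulo $q$ in one cycle. As $e_0=1$, the only candidate is
$$
e_{jp\bmod q}=\tau^j(1),\qquad 0\le j<q.
$$
These elements are monic of the required orders, and they satisfy all the equations \eqref{E:cycle} except possibly the one that closes the cycle, $\tau^q(1)=1$. This one holds too, because $\tau^q(1)$ is a monic element of $W$ of order zero.
\end{proof}

Denote by $P(W)\in X(K)$ the tuple given by this basis. The next lemma recovers the module from the tuple.

\begin{lemma}
\label{L:inverse}
Let $P_1,\ldots,P_m$ be commuting monic operators with $\Ord(P_i)=\ord w_i$ which satisfy the relations from $I$. Make $F$ an $A$-module by $w_i\cdot v=v\circ P_i$. Then there is a unique $A$-linear map $\theta:F\to L$ with $\theta(1)=1$, and $\theta(\partial^n)$ is monic of order $n$ for all $n$.
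\end{lemma}

\begin{proof}
Define $\rho:A\to F$ by $\rho(f)=f\cdot1$. Let $R\subset A$ be the span of the monomials $t^iy^j$ with $i\ge0$, $0\le j<q$. They are monic of pairwise distinct orders $iq+jp$, and $\rho(t^iy^j)$ is a monic polynomial of degree $iq+jp$. Consequently
\begin{equation}
\label{E:monic}
f\in R\text{ is monic of order }n\quad\Longleftrightarrow\quad\rho(f)\text{ is monic of degree }n.
\end{equation}
Every large integer has the form $iq+jp$, so $\rho(R)$ has finite codimension in $F$. In particular $\ker\rho$ is an ideal of infinite codimension in the coordinate ring $A$ of an integral curve. Thus $\rho$ is injective.

The $K[t]$-module $F/\rho(R)$ is finite dimensional, so it is killed by a monic polynomial $h\in K[t]$. Put
$$
\theta(v)=\frac{\rho^{-1}(h\cdot v)}{h}.
$$
This map is $A$-linear, and $\theta(1)=1$. The polynomial $h\cdot\partial^n\in\rho(R)$ is monic of degree $n+\ord h$. By \eqref{E:monic}, $\theta(\partial^n)$ is monic of order $n$.

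Finally, an $A$-linear map $\theta'$ with $\theta'(1)=1$ satisfies $\theta'(\rho(f))=f$ for all $f\in A$. Hence $h\theta'(v)=\theta'(h\cdot v)=\rho^{-1}(h\cdot v)$, and $\theta'=\theta$.
\end{proof}

\begin{theorem}
\label{T:main}
Let $C$ be an integral projective curve over $K$ with a regular $K$-point $\infty$, and let $w_1,\ldots,w_m$ be monic generators of $A=\co_C(C\setminus\infty)$ such that $q=\ord w_1>0$ is coprime with $\ord w_2$.
\begin{enumerate}
\item The map $W\mapsto P(W)$ induces a bijection between the isomorphism classes of torsion free rank one sheaves $\cf$ on $C$ with $H^0(C,\cf)=H^1(C,\cf)=0$ and the points of $X(K)$.
\item For every point of $X(K)$ the assignment $w_i\mapsto P_i$ is an isomorphism of $A$ onto the normalised normal form $B'=K[P_1,\ldots,P_m]$.
\item Normalised normal forms $B'\simeq A$ exist with coefficients in a finite extension of $K$. They exist with coefficients in $K$ if $C(K)$ is infinite, in particular if $K=\bar K$.
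\end{enumerate}
\end{theorem}

\begin{proof}
1. By lemma \ref{L:sheaves} it is enough to show that each $(P_i)\in X(K)$ equals $P(W)$ for exactly one pointed module $W$. Take $\theta$ from lemma \ref{L:inverse}. Then $W=\theta(F)$ is a pointed module, the functions $\theta(\partial^n)$ form an adapted basis, and \eqref{E:operators} holds. As $P_2$ is normalised, this is the basis of lemma \ref{L:basis}. So $P(W)=(P_i)$.

If also $P(W')=(P_i)$, then the corresponding basis of $W'$ gives an $A$-linear map $F\to L$ which sends $1$ to $1$ and has image $W'$. By the uniqueness in lemma \ref{L:inverse}, $W'=W$.

2. The module $F\simeq W$ is faithful, so the surjection $A\to B'$ is injective.

3. Suppose that $C(K)$ is infinite. By Serre's vanishing theorem \cite[Th. III.5.2]{Ha} there are line bundles $\cl$ with $H^1(C,\cl)=0$. Choose one with $h^0(\cl)$ minimal. If it has a non-zero section, take a regular $K$-point $c$ at which this section does not vanish. Then $H^0(C,\cl)\to\cl|_c$ is surjective, so $H^1(C,\cl(-c))=0$ and $h^0(\cl(-c))<h^0(\cl)$, a contradiction. Thus $\cl$ is spectral, and items 1 and 2 apply.

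For arbitrary $K$, the ring $A\otimes_K\bar K\subset\bar K((z))$ is a domain, so $C_{\bar K}$ with the same generators satisfies our hypotheses. Hence $X(\bar K)$ contains a point $(P_i)$, whose coordinates lie in a finite extension of $K$. By item 2 over $\bar K$, the $K$-algebra generated by the $P_i$ is isomorphic to $A$.
\end{proof}

\begin{rem}
This is the bijection of \cite{GZ1}. There the sheaf of a point is the one associated with the graded module $\bigoplus_n\{v\in F\mid\deg v<n\}$. The map $\theta$ identifies this module with $\bigoplus_nH^0(C,\cf(n\infty))$.

The link with differential operators also follows. Let $Q_1,\ldots,Q_m\in K[[x]][\partial]$ satisfy the hypotheses of lemma \ref{L:inverse}, and let $\theta_Q$ be the resulting map. Put $(P_i)=P(\theta_Q(F))$, and let $\theta_P$ be the map for this tuple. By lemma \ref{L:action}, $\theta_P^{-1}\theta_Q$ is the action of an invertible monic operator $S$ of order zero, and \eqref{E:operators} gives $P_i=S^{-1}Q_iS$. So a Schur operator is a change of basis in $W$.
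\end{rem}

\begin{ex}
\label{Ex:cubic}
Let $C_0$ be the curve $y^2=g(t)$, where $g$ is a monic cubic, and take $z=t/y$. Here $q=2$, $p=3$. Write $t$ also for $\partial^2$. Normalisation means that $1\circ P_2=\beta+(t-\alpha)\partial$ with $\alpha,\beta\in K$. Let $\partial\circ P_2=g_0(t)+g_1(t)\partial$. The equation $1\circ P_2^2=g$ gives $g_1=-\beta$ and $\beta^2+(t-\alpha)g_0=g$. So the matrix whose rows are the images of $1$ and $\partial$ is
$$
\begin{pmatrix}\beta & t-\alpha\\[1mm] \dfrac{g(t)-g(\alpha)}{t-\alpha} & -\beta\end{pmatrix},\qquad \beta^2=g(\alpha).
$$
Conversely, every such matrix has square $g$ and defines a normalised operator. Hence $X(K)\simeq C_0(K)$; compare \cite[Ex. 3.1, 3.2]{GZ1}.
\end{ex}

\begin{ex}
\label{Ex:empty}
In the previous example take $K=\dc(\lambda)$ and $g=t^3+\lambda$. We claim that $X(K)$ is empty. Suppose that $\beta^2=\alpha^3+\lambda$ with $\alpha,\beta\in K$. Then
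$$
u\mapsto\bigl(\alpha(u^6)/u^2,\ \beta(u^6)/u^3\bigr)
$$
is a rational map from the line to the elliptic curve $\eta^2=\xi^3+1$, so it is constant. A non-zero rational function of $u^6$ cannot be a constant multiple of $u^2$ or $u^3$. Therefore $\alpha=\beta=0$, which is absurd. This curve has neither a normalised normal form nor a spectral sheaf of rank one over $K$, so the field extension in item 3 of theorem \ref{T:main} cannot be omitted in general.
\end{ex}

\end{document}
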